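\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand\RR{\mathbb R}
\newcommand\FF{\mathbb F}
\newcommand\reg{^{\mathrm{reg}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\tcn}{tcn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\thanks{2020 {\it Mathematics Subject Classification}. 20G15, 14L30, 20G40.}
\title{Transversality of Generic Tori in Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

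\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field of
any characteristic, and let $V$ be an irreducible subvariety of $G$. We prove
that $\dim VT=\min\{\dim V+\dim T,\dim G\}$ for a general maximal torus $T$,
as conjectured by D.R.~Szab\'o. The same formula holds for a general conjugate
of any irreducible subvariety of a torus. We deduce that the least number of
maximal tori whose product is dense in $G$ is $h+1$, where $h$ is the Coxeter
number, and that the least number whose product equals $G$ is $h+O(\log h)$.
The second estimate also holds over large finite fields. For reductive groups
the conjectured formula fails, and we determine the correct one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s:intro}

Let $G$ be a simple algebraic group over an algebraically closed field $k$.
Any two irreducible subvarieties $V$ and $X$ of $G$ satisfy
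\begin{equation}
\label{eq:trivial}
\dim VX\le\min\{\dim V+\dim X,\ \dim G\}.
\end{equation}
We say that $X$ is \emph{transversal} to $V$ if equality holds. By a theorem of
S.~Kleiman \cite{kleiman}, a general translate of one subvariety meets another
properly. There is no such theorem for products: it can happen that no conjugate
of $X$ is transversal to $V$, even when $X$ is a commutative subgroup
(Example \ref{ex:unipotent}).

In his study of decompositions of algebraic groups into products of tori,
D.R.~Szab\'o conjectured that this never happens for maximal tori
\cite[Conj.~5.6]{szabo}. That is, for every $V$ there should be a maximal torus
$T$ with
\begin{equation}
\label{eq:conj}
\dim VT=\min\{\dim V+\dim T,\ \dim G\}.
\end{equation}
(In view of \eqref{eq:trivial}, we read the maximum in his formula as a minimum.)
He also suggested that the statement might extend to reductive groups.

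Our main result, Theorem \ref{thm:main}, proves this conjecture for all simple
groups in all characteristics. We then prove a stronger statement: if $X$ is
\emph{any} irreducible subvariety of a torus of $G$, then a general conjugate of
$X$ is transversal to $V$ (Theorem \ref{thm:toral}). In particular, this covers
singular subtori. For reductive groups, \eqref{eq:conj} holds for all $V$ only
when the group is simple or a torus. Theorem \ref{thm:reductive} shows that
normal subgroups account for the whole discrepancy.

These results apply to covering problems. Let $h$ be the Coxeter number of $G$,
and let $\tcn(G)$, the \emph{toric covering number}, be the least number of
maximal tori whose product is $G$. Szab\'o analyses such invariants in detail in
type $A$, and conjectures that $\tcn(\PGL_n)=n+2$ \cite[Conj.~5.2]{szabo}; this
value is $h+2$. We show that in every type a product of $h+1$ general maximal
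tori is a proper dense subset of $G$, and that
\[
h+1\le\tcn(G)\le h+2+\lfloor\log_2\dim G\rfloor
\]
(Theorem \ref{thm:cover}). This determines $\tcn(G)$ asymptotically. We do not
determine it exactly. In particular, we do not rule out that $h+1$ tori in
special position cover $G$, so we do not settle \cite[Conj.~5.2]{szabo}.

There is a parallel question for finite groups. M.~Liebeck, N.~Nikolov and
A.~Shalev \cite{LNS} conjectured that a non-abelian finite simple group $\Gamma$
is a product of at most $C\log|\Gamma|/\log|A|$ conjugates of any subset $A$
with $|A|\ge2$, where $C$ is an absolute constant. This was proved in
\cite{GLPS} and \cite{lifshitz}. For maximal tori of groups of Lie type over
large fields, Theorem \ref{thm:finite} gives a constant which tends to the
optimal value $1$ as the rank grows.

The proofs use neither tangent spaces nor the classification of simple groups.
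We study the fibres of the map $V\to G/T$, which are subvarieties of cosets
of $T$. When $T$ is general, any subtorus canonically attached to a general fibre
must be stable under the Weyl group. So a fibre of positive dimension contains
regular elements, and these determine $T$; a dimension count then shows that
$VT$ is dense. The device of recovering a torus from a regular element is
familiar from the work of Larsen and Pink \cite{LP} and from the theory of
approximate groups \cite{BGT}. To pass to subvarieties of tori we combine the
Bieri--Groves Theorem with R.~Steinberg's theorem on the exterior powers of the
reflection representation.

\smallskip

Section \ref{s:prelim} collects the results that we quote and sets up the study
of the fibres. Section \ref{s:main} contains the two transversality theorems, and
Section \ref{s:cover} the applications to covering. In Section \ref{s:rational}
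we treat fields which are not algebraically closed. Reductive groups are
postponed to Section \ref{s:reductive}. For standard facts on algebraic groups
we refer to \cite{borel}.

\section{Preliminaries}
\label{s:prelim}

\subsection{Notation}
\label{sub:not}

In this section $G$ is a connected reductive group over the algebraically closed
field $k$. We call $G$ \emph{simple} if it is semisimple with irreducible root
system. We fix a maximal torus $T$ of $G$, and write $r=\rk G=\dim T$ and
$W=N_G(T)/T$. If $G$ is simple, then $\dim G=(h+1)r$.

For a torus $S$ we denote by $Y(S)$ the real vector space spanned by its
cocharacter lattice. The map $S\mapsto Y(S)$ is a bijection from the subtori of
$T$ to the rational subspaces of $Y(T)$. If $G$ is simple, then $W$ acts
irreducibly on $Y(T)$, so $1$ and $T$ are the only $W$-stable subtori.

Let $T\reg$ be the set of $t\in T$ such that $\alpha(t)\ne1$ for every root
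$\alpha$. For such $t$ we have $C_G(t)^0=T$. Hence $gtg^{-1}$ determines
$gTg^{-1}$, and so determines the coset $gN_G(T)$. It follows that the
non-empty fibres of the map
\begin{equation}
\label{eq:conjmap}
G\times T\reg\to G,\qquad (g,t)\mapsto gtg^{-1},
\end{equation}
have dimension $r$.

The dimension of a constructible set is that of its closure. Replacing $V$ and
$X$ by their closures does not change $\dim VX$, so we take subvarieties to be
closed. A property holds for a \emph{general} point of an irreducible variety if
it holds on a non-empty open subset.

\subsection{Dimensions of fibres}
\label{sub:fibres}

Let $f:A\to B$ be a morphism of varieties with $A$ irreducible. Every component
of every non-empty fibre has dimension at least $\dim A-\dim f(A)$. The points
$a\in A$ at which the fibre through $a$ has exactly this local dimension form a
non-empty open set \cite[13.1.3]{EGA}. We also use the following consequence of
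the constructibility of fibre dimension: if $Q\subseteq A$ is constructible, and
the fibres of $Q\to B$ have dimension at least $a$ over a dense subset of an
irreducible subvariety $B'\subseteq B$, then $\dim Q\ge\dim B'+a$.

\begin{lem}
\label{lem:open}
Let $V$ and $X$ be irreducible subvarieties of $G$, and set
\[
D(V,X)=\max_{g\in G}\dim VgX .
\]
This maximum is attained for general $g$. The image of the morphism
\[
\psi:V\times X\times G\to G\times G,\qquad (v,x,g)\mapsto(vgx,g),
\]
has dimension $D(V,X)+\dim G$. In particular, $D(V,X)$ does not change when $k$
is replaced by an algebraically closed extension.
\end{lem}

\begin{proof}
The least local fibre dimension of $\psi$ at a point of $V\times X\times\{g\}$ is
$\dim V+\dim X-\dim VgX$. Thus $\dim VgX$ is maximal precisely when
$V\times X\times\{g\}$ meets the open set on which the local fibre dimension of
$\psi$ is least. Both assertions follow.
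\end{proof}

Note that $V\cdot gXg^{-1}$ is a right translate of $VgX$. So a general conjugate
of $X$ is transversal to $V$ if and only if
$D(V,X)=\min\{\dim V+\dim X,\dim G\}$. By Lemma \ref{lem:open}, in computing
$D(V,X)$ we may assume that $k$ is uncountable. We do so whenever we use the
following construction.

Fix an irreducible subvariety $V$ of $G$. For a subtorus $S$ of $T$, put
\[
e(S)=\dim V+\dim S-D(V,S),\qquad\text{and put}\qquad d=e(T).
\]
For $n\in N_G(T)$ we have $Vg(nSn^{-1})=(VgnS)n^{-1}$. Hence
\begin{equation}
\label{eq:invariance}
e(nSn^{-1})=e(S).
\end{equation}
The integer $e(S)$ is the least local fibre dimension of the morphism
\[
\phi_S:V\times G\to G/S\times G,\qquad (v,g)\mapsto(vgS,g).
\]
Let $U_S$ be the open subset of $V\times G$ where this least value is attained.
For $(v,g)\in V\times G$ define
\[
F(v,g)=\{t\in T\mid vgtg^{-1}\in V\}.
\]
This is a closed subset of $T$ containing $1$. The map $s\mapsto(vgsg^{-1},g)$
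identifies $S\cap F(v,g)$ with the fibre of $\phi_S$ through $(v,g)$.

\begin{defn}
\label{def:typical}
A pair $(v,g)$ is \emph{typical} if it lies in $U_S$ for every subtorus $S$
of $T$. In that case, we call any irreducible component of $F(v,g)$ containing $1$
a \emph{typical fibre} at $(v,g)$.
\end{defn}

As $T$ has only countably many subtori and $k$ is uncountable, the typical pairs
are dense in $V\times G$.

\begin{lem}
\label{lem:typical}
Let $F$ be a typical fibre.
\begin{itemize}
\item[(i)] We have $\dim F=d$.
\item[(ii)] For every subtorus $S$ of $T$, the image of $F$ in $T/S$ has
dimension $d-e(S)$.
\item[(iii)] The closed subgroup generated by $F$ is a $W$-stable subtorus
$S_0$ of $T$, which is the same for all typical fibres.
\end{itemize}
\end{lem}

\begin{proof}
Let $F$ be a typical fibre at $(v,g)$.

(i). Every component of a fibre of $\phi_T$ has dimension at least $d$, and the
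local fibre dimension at $(v,g)$ is $d$.

(ii). For $t\in F$ put $v_t=vgtg^{-1}\in V$. Then $F(v_t,g)=t^{-1}F(v,g)$. The set
of $t\in F$ with $(v_t,g)\in U_S$ is open in $F$ and contains $1$. For such $t$,
the intersection $tS\cap F(v,g)$ has local dimension $e(S)$ at $t$. A general
$t\in F$ lies on no other component of $F(v,g)$. So the map $F\to T/S$ has local
fibre dimension $e(S)$ at a general point, which gives (ii).

(iii). As $F$ is irreducible and contains $1$, the closed subgroup that it
generates is connected, so it is a subtorus $S_0$. By (ii), a subtorus $S$
contains $F$ if and only if $e(S)=d$. Hence $S_0$ is the smallest subtorus $S$
with $e(S)=d$. This description does not involve $F$, and it shows together with
\eqref{eq:invariance} that $S_0$ is $W$-stable.
\end{proof}

\subsection{Subvarieties of tori}
\label{sub:trop}

The material in this subsection is needed only for Theorem \ref{thm:toral}.
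Choose an algebraically closed extension $L$ of $k$ with a surjective valuation
$L^*\to\RR$ which is trivial on $k^*$. It induces a homomorphism $T(L)\to Y(T)$.
For a subvariety $X$ of $T$, let $\Trop(X)$ be the image of $X(L)$. Part (i) of
the next result is due to R.~Bieri and J.~Groves \cite{BG}; for both parts see
\cite[\S\S3.2--3.3]{MS}.

\begin{thm}
\label{thm:BG}
Let $X$ be an irreducible subvariety of $T$.
\begin{itemize}
\item[(i)] The set $\Trop(X)$ is a finite union of rational polyhedral cones,
each of dimension $\dim X$.
\item[(ii)] If $f:T\to T'$ is a homomorphism of tori, then
$\Trop(\overline{f(X)})$ is the image of $\Trop(X)$ under the induced map
$Y(T)\to Y(T')$.
\end{itemize}
\end{thm}

Let $F$ and $X$ be irreducible subvarieties of $T$. Applying (ii) to the
multiplication map $T\times T\to T$, we obtain
\begin{equation}
\label{eq:sum}
\Trop(\overline{FX})=\Trop(F)+\Trop(X).
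\end{equation}

We also need the following theorem of Steinberg; see \cite[Thm.~5.1.4]{GP}.

\begin{thm}
\label{thm:steinberg}
If $G$ is simple, then $\bigwedge^iY(T)$ is an irreducible $W$-module for
$0\le i\le r$.
\end{thm}

\section{Transversality}
\label{s:main}

Throughout this section and the next, $G$ is simple.

\subsection{Maximal tori}
\label{sub:maximal}

We begin with Szab\'o's conjecture.

\begin{thm}
\label{thm:main}
Let $V$ be an irreducible subvariety of $G$. Then for general $g\in G$,
\[
\dim(V\cdot gTg^{-1})=\min\{\dim V+r,\ \dim G\}.
\]
\end{thm}

\begin{proof}
We use the notation of Subsection \ref{sub:fibres}, so that
$D(V,T)=\dim V+r-d$. If $d=0$, there is nothing to prove. Suppose that $d>0$. We
must show that $D(V,T)=\dim G$.

The subtorus $S_0$ of Lemma \ref{lem:typical}(iii) is non-trivial and $W$-stable,
so $S_0=T$. Hence a typical fibre $F$ is not contained in the kernel of any root.
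Since $F$ is irreducible, $F\cap T\reg$ is dense in $F$, and so has dimension $d$.

Consider the variety
\[
Z=\{(v,g,t)\in V\times G\times T\reg\mid vgtg^{-1}\in V\}.
\]
We have just seen that its fibre over every typical pair $(v,g)$ has dimension at
least $d$. The typical pairs are dense, so
\[
\dim Z\ge\dim V+\dim G+d .
\]
On the other hand, we have a morphism
\[
Z\to V\times V,\qquad (v,g,t)\mapsto(v,\,vgtg^{-1}).
\]
The image of $(v,g,t)$ determines $v$ and $gtg^{-1}$. So each fibre embeds in a
fibre of \eqref{eq:conjmap}, whence $\dim Z\le2\dim V+r$. Comparing the two
bounds gives
\[
\dim G\le\dim V+r-d=D(V,T),
\]
as required.
\end{proof}

\begin{rem}
\label{rem:lie}
The analogue of Theorem \ref{thm:main} for subspaces of the Lie algebra is false
in positive characteristic. For instance, if $G=\SL_p$ and $k$ has characteristic
$p$, then the Lie algebra of every maximal torus contains the line of scalar
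matrices. So in general the theorem cannot be proved by putting a torus in
general position with respect to an arbitrary tangent space.
\end{rem}

\subsection{Subvarieties of tori}
\label{sub:toral}

The proof of Theorem \ref{thm:main} depends on the presence of regular elements.
Nevertheless, the conclusion holds for every irreducible subvariety of $T$. The
reason is that typical fibres are in general position with respect to all subtori
at once.

\begin{prop}
\label{prop:uniform}
Let $V$ be an irreducible subvariety of $G$ and let $F$ be a typical fibre, of
dimension $d$. Then for every irreducible subvariety $X$ of $T$,
\[
\dim FX=\min\{d+\dim X,\ r\}.
\]
\end{prop}

\begin{proof}
First we show that $e(S)=0$ for every subtorus $S$ of dimension $r-d$. Each such
$S$ determines a line $\bigwedge^{r-d}Y(S)$ in $\bigwedge^{r-d}Y(T)$. Let $M$ be
the span of the lines belonging to those $S$ for which $e(S)>0$. By
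\eqref{eq:invariance}, $M$ is a $W$-submodule.

Choose a $d$-dimensional cone in $\Trop(F)$ and let $U$ be its linear span. If
$U\oplus Y(S)=Y(T)$, then the image of $\Trop(F)$ in $Y(T/S)$ has dimension $d$.
By Theorem \ref{thm:BG}, so has the image of $F$ in $T/S$, and then $e(S)=0$ by
Lemma \ref{lem:typical}(ii). Thus $M$ lies in the kernel of the non-zero linear
map $\bigwedge^{r-d}Y(T)\to\bigwedge^rY(T)$ given by the exterior product with a
generator of $\bigwedge^dU$. So $M$ is a proper submodule, and $M=0$ by
Theorem \ref{thm:steinberg}. This proves our assertion.

Now choose a rational cone $\tau$ of dimension $\dim X$ in $\Trop(X)$. There is a
subtorus $S$ of dimension $r-d$ such that $Y(S)$ either contains the span of
$\tau$ or is contained in it. Since $e(S)=0$, the image of $F$ in $T/S$ has
dimension $d$. By Theorem \ref{thm:BG}, there is a cone $\sigma$ in $\Trop(F)$
whose span is a complement to $Y(S)$. Then $\sigma+\tau$ has dimension
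$\min\{d+\dim X,r\}$. By \eqref{eq:sum} and Theorem \ref{thm:BG}(i), this number
is a lower bound for $\dim FX$. It is clearly also an upper bound.
\end{proof}

\begin{thm}
\label{thm:toral}
Let $V$ be an irreducible subvariety of $G$ and let $X$ be an irreducible
subvariety of a torus of $G$. Then for general $g\in G$,
\[
\dim(V\cdot gXg^{-1})=\min\{\dim V+\dim X,\ \dim G\}.
\]
\end{thm}

\begin{proof}
We may assume that $X\subseteq T$. Let $Q\subseteq G\times G$ be the image of the
morphism $\psi$ of Lemma \ref{lem:open}, so that $\dim Q=D(V,X)+\dim G$. The
projection $G\times G\to G/T\times G$ maps $Q$ onto $\phi_T(V\times G)$, which has
dimension $\dim V+\dim G-d$.

Let $F$ be a typical fibre at $(v,g)$. Then $vgF\subseteq Vg$, so the fibre of $Q$
over $\phi_T(v,g)$ contains $vgFX\times\{g\}$. The images of the typical pairs are
dense in $\phi_T(V\times G)$. Proposition \ref{prop:uniform} therefore gives
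\[
D(V,X)\ge\dim V-d+\min\{d+\dim X,\,r\}=\min\{\dim V+\dim X,\ D(V,T)\}.
\]
By Theorem \ref{thm:main}, and since $\dim X\le r$, the right-hand side equals
$\min\{\dim V+\dim X,\dim G\}$. The reverse inequality is \eqref{eq:trivial}.
\end{proof}

Tori cannot be replaced here by arbitrary connected commutative subgroups.

\begin{exmp}
\label{ex:unipotent}
Let $G=\SL_4$, let $V$ be the stabilizer of a line in $k^4$, and let $X$ be the
unipotent radical of the stabilizer of a plane $E$. Then $\dim V=12$, and $X$ is
commutative of dimension $4$. An element of $X$ changes a vector only by an
element of $E$, so the orbits of $X$ on $\mathbb P^3$ have dimension at most $2$.
Hence $\dim VgX\le14<\dim G$ for every $g\in G$, and no conjugate of $X$ is
transversal to $V$.
\end{exmp}

\section{Products of Tori}
\label{s:cover}

For a subvariety $X$ of $T$ and $\mathbf g=(g_1,\ldots,g_m)\in G^m$, we write
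\[
X(\mathbf g)=(g_1Xg_1^{-1})(g_2Xg_2^{-1})\cdots(g_mXg_m^{-1}).
\]
These sets form a constructible family over $G^m$. So conditions on the dimension
of $X(\mathbf g)$, or of its complement, define constructible subsets of $G^m$. To
show that such a condition holds for general $\mathbf g$, it is therefore enough
to choose the entries of $\mathbf g$ one at a time, each in a non-empty open set
which may depend on the earlier ones.

\subsection{Dense products}
\label{sub:dense}

Induction on $m$ and Theorem \ref{thm:toral} give the following result.

\begin{cor}
\label{cor:dense}
Let $X$ be an irreducible subvariety of $T$ of positive dimension. Then for
general $\mathbf g\in G^m$,
\[
\dim X(\mathbf g)=\min\{m\dim X,\ \dim G\}.
\]
Hence the least number of conjugates of $X$ whose product is dense in $G$ is
$\lceil\dim G/\dim X\rceil$. For $X=T$ this number is $h+1$.
\end{cor}

The product of two dense constructible subsets of $G$ is $G$. So $G$ is a product
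of $2\lceil\dim G/\dim X\rceil$ conjugates of $X$. For maximal tori we can remove
the factor $2$ asymptotically.

\subsection{The toric covering number}
\label{sub:tcn}

Once a product is dense, each further torus at least doubles the codimension of
its complement. We give the empty set infinite codimension.

\begin{lem}
\label{lem:doubling}
Let $A$ be a constructible subset of $G$ whose complement has codimension at
least $c$. Then for general $g\in G$, the complement of $A\cdot gTg^{-1}$ has
codimension at least $2c$.
\end{lem}

\begin{proof}
Let $B$ be the closure of $G\setminus A$, and consider the closed set
\[
I=\{(z,g)\in G\times G\mid z\,gTg^{-1}\subseteq B\}.
\]
If $z\notin A\cdot gTg^{-1}$, then $(z,g)\in I$. We may assume that $I$ is not
empty. The morphism
\[
I\times T\reg\to B\times B,\qquad (z,g,t)\mapsto(z,\,zgtg^{-1}),
\]
has fibres of dimension at most $r$, since they embed in fibres of
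\eqref{eq:conjmap}. Hence $\dim I\le2\dim B$. So the fibre of $I$ over a general
$g$ is empty or has dimension at most $2\dim B-\dim G\le\dim G-2c$.
\end{proof}

\begin{thm}
\label{thm:cover}
Let $\mathbf g$ be a general element of $G^m$.
\begin{itemize}
\item[(i)] If $m=h+1$, then $T(\mathbf g)$ is a proper dense subset of $G$.
\item[(ii)] If $m\ge h+2+\lfloor\log_2\dim G\rfloor$, then $T(\mathbf g)=G$.
\end{itemize}
In particular, $h+1\le\tcn(G)\le h+2+\lfloor\log_2\dim G\rfloor$.
\end{thm}

\begin{proof}
(i). The product is dense by Corollary \ref{cor:dense}. Put
$A=T(g_2,\ldots,g_h)$, a set of dimension at most $(h-1)r$. If
$g_1g_{h+1}^{-1}\in T(\mathbf g)$, then $A$ meets $g_1Tg_{h+1}^{-1}$, so
$g_{h+1}^{-1}\in Tg_1^{-1}A$. But $\dim Tg_1^{-1}A\le hr<\dim G$. Hence, whatever
the other entries are, we have $g_1g_{h+1}^{-1}\notin T(\mathbf g)$ for general
$g_{h+1}$.

(ii). By Corollary \ref{cor:dense} and Lemma \ref{lem:doubling}, the complement of
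a product of $h+1+j$ general maximal tori has codimension at least $2^j$. It is
therefore empty once $2^j>\dim G$.

The lower bound for $\tcn(G)$ holds because $\dim G=(h+1)r$.
\end{proof}

As $r<h$, we have $\dim G<h^2$. Thus $\tcn(G)=h+O(\log h)$, with an absolute
implied constant.

\section{Rationality Questions}
\label{s:rational}

\subsection{Infinite fields}
\label{sub:infinite}

If $G$ is defined over an infinite subfield $K$ of $k$, then $G(K)$ is dense in
$G$ \cite[Cor.~18.3]{borel}. So the general elements in Sections \ref{s:main} and
\ref{s:cover} can be chosen in $G(K)$.

\begin{cor}
\label{cor:infinite}
Let $G$ be a simple group over an infinite field $K$, and let $T$ be a maximal
torus defined over $K$.
\begin{itemize}
\item[(i)] For every irreducible subvariety $V$ of $G$, some $G(K)$-conjugate of
$T$ is transversal to $V$.
\item[(ii)] There are $G(K)$-conjugates $T_1,\ldots,T_{h+1}$ of $T$ such that the
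product map $T_1\times\cdots\times T_{h+1}\to G$ is dominant and generically
finite.
\end{itemize}
\end{cor}

\begin{exmp}
\label{ex:compact}
Let $K=\RR$ and suppose that $G(\RR)$ is compact. In characteristic zero a
dominant morphism of smooth irreducible varieties is a submersion on a dense open
set, and $T(\RR)$ is Zariski dense in $T$. So a product of $h+1$ general maximal
tori of the compact Lie group $G(\RR)$ has non-empty interior. It is not the whole
group, since the element $g_1g_{h+1}^{-1}$ from the proof of
Theorem \ref{thm:cover}(i) is real.
\end{exmp}

\subsection{Finite fields}
\label{sub:finite}

Theorem \ref{thm:cover}(ii) does not directly give information about rational
points. Over a large finite field, however, Lemma \ref{lem:doubling} has a
counting version. To reach the range where it is effective we use one more torus,
by the quasirandomness argument of W.T.~Gowers \cite{gowers}.

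\begin{thm}
\label{thm:finite}
For each irreducible root system there is a constant $q_0$ with the following
property. Let $G$ be a simply connected simple group over $\FF_q$ with this root
system, where $q\ge q_0$, and let $T$ be any maximal torus defined over $\FF_q$.
Then $G(\FF_q)$ is a product of $h+3+\lfloor\log_2\dim G\rfloor$ conjugates of
$T(\FF_q)$, and it is not a product of $h$ such conjugates.
\end{thm}

\begin{proof}
Put $\Gamma=G(\FF_q)$, $H=T(\FF_q)$ and $H\reg=H\cap T\reg$. Constants depend only
on the root system. The pair $(G,T)$ splits over an extension of $\FF_q$ of
bounded degree, and the split pair is defined over $\mathbb Z$. By restriction of
scalars, $G$ and $T$ can therefore be realized over $\FF_q$ in a general linear
group of bounded size, by equations of bounded degree. The Lang--Weil estimates
\cite{LW} give
\[
|\Gamma|=(1+o(1))q^{\dim G},\qquad |H|=(1+o(1))q^r,\qquad
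|H\setminus H\reg|=O(q^{r-1})
\]
as $q\to\infty$. In particular, $|H|^h<|\Gamma|$ for large $q$, which gives the
last assertion. We prove the first in three steps.

\emph{Step 1. There is $\delta>0$ such that, for large $q$, some product $A$ of
$h+1$ conjugates of $H$ satisfies $|A|\ge\delta|\Gamma|$.}
We use the standard ultraproduct argument, cf.\ \cite[App.~A]{BGT}. If the
assertion fails, there is a sequence $(G_i,T_i,q_i)$ with $q_i\to\infty$ along
which the largest density of such a product tends to $0$. By the boundedness just
noted, a non-principal ultraproduct yields a simple group of the same type, with a
maximal torus, over an infinite field. Choose $h+1$ rational conjugates of this
torus as in Corollary \ref{cor:infinite}(ii). There are an integer $b$ and a
non-zero regular function $f$ on their direct product such that the fibres of the
product map on $\{f\ne0\}$ have at most $b$ points. By \L o\'s's Theorem, the same
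holds for infinitely many $i$, with non-zero functions $f_i$ of bounded degree.
The zero set of $f_i$ has $O(q_i^{\dim G-1})$ rational points. So the
corresponding products have density at least $(1-o(1))/b$, a contradiction.

\emph{Step 2. For some $g\in\Gamma$, the complement of $A\cdot gHg^{-1}$ has
density $O(1/q)$.}
Give the space of complex functions on $\Gamma$ the normalized inner product, and
let $P_g$ be the orthogonal projection
\[
(P_gu)(z)=\frac1{|H|}\sum_{t\in H}u(zgtg^{-1}).
\]
Let $P$ be the average of the $P_g$ over $g\in\Gamma$. On the isotypic component
of an irreducible character $\chi$, it acts by the scalar
$\lambda_\chi=|H|^{-1}\sum_{t\in H}\chi(t)/\chi(1)$.

As $G$ is simply connected, each $t\in H\reg$ has centralizer $H$ in $\Gamma$
\cite[\S8]{steinberg}. Its conjugacy class meets $H$ in at most $|W|$ elements.
The relation $\sum_{x\in\Gamma}|\chi(x)|^2=|\Gamma|$ therefore gives
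$\sum_{t\in H\reg}|\chi(t)|^2\le|W|\,|H|$. By the Cauchy--Schwarz inequality,
\[
|\lambda_\chi|\le\frac{|W|^{1/2}}{\chi(1)}+\frac{|H\setminus H\reg|}{|H|}.
\]
For large $q$ every non-trivial $\chi$ has $\chi(1)\ge(q-1)/2$ \cite{LS}, so
$\lambda_\chi=O(1/q)$.

Now let $a=|A|/|\Gamma|$ and $u=1_A-a$. Then $u$ is orthogonal to the constants
and $\|u\|^2\le a$. If $z\notin A\cdot gHg^{-1}$, then $(P_gu)(z)=-a$. So the
density of the complement of $A\cdot gHg^{-1}$ is at most $a^{-2}\|P_gu\|^2$. The
average of this quantity over $g$ is $a^{-2}\langle Pu,u\rangle$, which is $O(1/q)$
because $a\ge\delta$.

\emph{Step 3. If $q$ is large and the complement $B$ of a subset $A'$ of $\Gamma$
has density $\epsilon$, then for some $g\in\Gamma$ the complement $B_g$ of
$A'\cdot gHg^{-1}$ has density at most $2|W|\epsilon^2$.}
We have $B_g=\{z\mid zgHg^{-1}\subseteq B\}$. Send a triple $(z,g,t)$ with
$z\in B_g$ and $t\in H\reg$ to $(z,zgtg^{-1})\in B\times B$. As in
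Subsection \ref{sub:not}, each fibre has at most $|N_\Gamma(T)|\le|W|\,|H|$
elements. Hence
\[
|H\reg|\sum_{g\in\Gamma}|B_g|\le|W|\,|H|\,|B|^2 .
\]
Since $|H|\le2|H\reg|$ for large $q$, the assertion follows.

By Steps 1 and 2 and $j$ applications of Step 3, there is a product of $h+2+j$
conjugates of $H$ whose complement has density at most $(C/q)^{2^j}$, for a
constant $C$. Take $j=\lfloor\log_2\dim G\rfloor+1$. Then $2^j>\dim G$, so for
large $q$ this density is less than $1/|\Gamma|$, and the complement is empty.
\end{proof}

\section{The Non-Simple Case}
\label{s:reductive}

Finally, let $G$ be an arbitrary connected reductive group over $k$. If $N$ is a
closed connected normal subgroup of $G$, then the image of $T$ in $G/N$ has
dimension $\rk G/N$. So for every irreducible subvariety $V$ and every $g\in G$,
\begin{equation}
\label{eq:normal}
\dim VgT\le\dim VN+\rk G/N .
\end{equation}
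The cases $N=1$ and $N=G$ are the two bounds in \eqref{eq:conj}. We show that one
of the inequalities \eqref{eq:normal} is always sharp.

\begin{thm}
\label{thm:reductive}
Let $V$ be an irreducible subvariety of the connected reductive group $G$. Then
for general $g\in G$,
\[
\dim(V\cdot gTg^{-1})=\min_N\,\{\dim VN+\rk G/N\},
\]
where $N$ runs over the closed connected normal subgroups of $G$.
\end{thm}

\begin{proof}
Let $d$ and $S_0$ be as in Lemma \ref{lem:typical}. As a $W$-module, $Y(T)$ is the
direct sum of the trivial module $Y(Z(G)^0)$ and of pairwise non-isomorphic
non-trivial irreducible modules, one for each simple factor of $G$. Hence the
$W$-stable subtorus $S_0$ is a maximal torus of a closed connected normal subgroup
$N$, namely the product of a central torus and some of the simple factors. We show
that equality holds in \eqref{eq:normal} for this $N$ and general $g$.

Let $S_0\reg$ be the set of elements of $S_0$ on which no root of $N$ takes the
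value $1$. A typical fibre is irreducible and generates $S_0$, so it meets
$S_0\reg$ in a set of dimension $d$. The roots of $G$ which are not roots of $N$
are trivial on $S_0$. Thus for $t\in S_0\reg$,
\[
\dim C_G(t)=\dim G-\dim N+\rk N .
\]
A conjugacy class of $G$ meets $T$ in a finite set. So this number is also the
dimension of the non-empty fibres of the map $G\times S_0\reg\to G$,
$(g,t)\mapsto gtg^{-1}$.

Put $f=\dim V-\dim VN+\dim N$. There is a non-empty open subset $V'$ of $V$ such
that $\dim(V\cap vN)=f$ for all $v\in V'$. Set
\[
Z=\{(v,g,t)\in V'\times G\times S_0\reg\mid vgtg^{-1}\in V\}.
\]
The fibres of $Z$ over typical pairs have dimension at least $d$, so
$\dim Z\ge\dim V+\dim G+d$. The morphism $(v,g,t)\mapsto(v,vgtg^{-1})$ maps $Z$
into
\[
\{(v,v')\in V'\times V\mid v'\in vN\},
\]
which has dimension $\dim V+f$. Hence
\[
\dim V+\dim G+d\le\dim V+f+\dim G-\dim N+\rk N ,
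\]
that is, $d\le\dim V-\dim VN+\rk N$. We conclude that
\[
D(V,T)=\dim V+r-d\ge\dim VN+\rk G/N .
\]
Together with \eqref{eq:normal} and Lemma \ref{lem:open}, this proves the theorem.
\end{proof}

\begin{cor}
\label{cor:reductive}
Let $G$ be a connected reductive group. Then the following are equivalent:
\begin{itemize}
\item[(i)] for every irreducible subvariety $V$ of $G$, some maximal torus is
transversal to $V$;
\item[(ii)] $G$ is simple or a torus.
\end{itemize}
\end{cor}

\begin{proof}
Condition (i) is trivial for a torus, and it holds for a simple group by
Theorem \ref{thm:main}. If $G$ is neither, then it has a non-trivial closed
connected normal subgroup $N$ with $G/N$ simple. Take $V=N$. Then for every
maximal torus $T'$, the dimension $\dim VT'=\dim N+\rk G/N$ is less than both
$\dim N+r$ and $\dim G$.
\end{proof}

\end{document}
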